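\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bO}{\boldsymbol{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{On the Gap Between Random Coding and the Mismatch Capacity of Binary-Input Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mismatch capacity $C_q$ of binary-input discrete memoryless channels is bounded from above in terms of the random coding (LM) rate $C_{LM}$. For every symmetric channel-metric pair it is proved that $C_q\le K\,C_{LM}\log^5(2/C_{LM})$, where $K$ is an absolute constant. Balakirsky's refuted converse, $C_q=C_{LM}$, thus holds for these pairs up to a polylogarithmic factor. Reducing this factor below a single logarithm would improve the order of the McEliece--Rodemich--Rumsey--Welch bound. For arbitrary binary-input pairs it is proved that $C_q\le K\,C_{LM}^{1/3}$, and multi-layer superposition coding is used to show that the ratio $C_q/C_{LM}$ is unbounded. With three input letters no converse of this kind exists: the LM rate can tend to zero while the capacity stays bounded away from zero.
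\end{abstract}

\section{Introduction}

In mismatched decoding, the receiver selects the codeword that maximizes a prescribed additive metric $q$, and only the codebook can be designed. Random constant-composition codes achieve the LM rate $C_{LM}$ of Hui \cite{Hui} and of Csisz\'ar and K\"orner \cite{CK}. A basic question is how much better an arbitrary code can do.

Csisz\'ar and Narayan \cite{CN} showed that the mismatch capacity $C_q$ may exceed $C_{LM}$, but that $C_{LM}=0$ implies $C_q=0$. Higher rates were obtained from multiple-access coding by Lapidoth \cite{Lap}, and from superposition coding by Somekh-Baruch \cite{SB13} and by Scarlett, Martinez and Guill\'en i F\`abregas \cite{SMG}. For binary inputs, Balakirsky \cite{Bal} reported that $C_q=C_{LM}$. This was refuted in \cite{SSMG} by a superposition code that gains a little under one percent, and the faulty steps were recently located by Scarlett \cite{Sca}.

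Single-letter upper bounds on $C_q$ were derived by Asadi Kangarshahi and Guill\'en i F\`abregas \cite{KG} and by Somekh-Baruch \cite{SB20,SB22}. They are optimizations over auxiliary channels, and they come with no guarantee of being close to an achievable rate. Multi-letter converses appear in \cite{SB18}, and a survey is given in \cite{Survey}.

This paper proves converse theorems in terms of the achievable rate $C_{LM}$ itself. The main result is that, for symmetric binary-input pairs, no code improves on random coding by more than a polylogarithmic factor. The bound is uniform over all channels, metrics and output alphabets. On an explicit family of channels it is smaller than the genie bound of \cite{SB22} by almost a square. A weaker bound is proved for all binary-input pairs, and examples show what cannot be improved. The results fall short of determining $C_q$. Moreover, the constants are large, so the bounds are informative only when $C_{LM}$ is small.

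The remainder of the paper is arranged as follows. Sections \ref{sc:notation} and \ref{sc:prelim} contain notation and background. Section \ref{sc:main} states the converse theorems, and Section \ref{sc:disc} discusses their sharpness. Section \ref{sc:ternary} treats larger input alphabets, and Section \ref{sc:conc} concludes. The longer proofs are deferred to Appendices \ref{ap:sym}--\ref{ap:sc}.

\section{Notation and Definitions}\label{sc:notation}

Capital letters denote random variables, and boldface letters denote codewords and other sequences of length $n$. Logarithms are natural. The binary entropy and binary divergence are $h_2(\cdot)$ and $d_2(\cdot\|\cdot)$. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$, and $z^+=\max\{z,0\}$. For symmetric matrices, $A\succeq B$ means that $A-B$ is positive semidefinite (p.s.d.). Two standard facts are used: the entrywise product of p.s.d.\ matrices is p.s.d., and $A\succeq B\succeq0$ implies $A^{1/2}\succeq B^{1/2}$. So is the variational inequality
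\begin{equation}\label{eq:DV}
\bE_{Q}F\le D(Q\|P)+\log\bE_P e^{F}.
\end{equation}

\section{Preliminaries}\label{sc:prelim}

Let $W$ be a discrete memoryless channel with finite alphabets, let $q(x,y)$ be a real-valued metric, and put $q(\bx,\by)=\sum_iq(x_i,y_i)$. The decoder outputs the codeword of largest metric, and ties count as errors. The mismatch capacity $C_q$ is the supremum of the rates at which the average error probability can be made to vanish. By expurgation, the maximal error probability gives the same capacity.

For an input distribution $P$, let $(X,Y)\sim P\times W$ and define
\begin{equation}\label{eq:LM}
I_{LM}(P)=\min\big\{I(X';Y):\ X'\sim P,\ \bE q(X',Y)\ge\bE q(X,Y)\big\},
\end{equation}
where $X-Y-X'$ is a Markov chain. Then $C_{LM}=\max_PI_{LM}(P)\le C_q$ \cite{Hui,CK}.

A binary-input pair $(W,q)$ is \emph{symmetric} if some involution $y\mapsto\bar y$ satisfies $W(y|0)=W(\bar y|1)$ and $q(0,y)=q(1,\bar y)$.

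Both converses start from the following observation. Let $\calC$ have maximal error probability $P_e$. Let $\bX$ and $\bX'$ take values in $\calC$, and suppose that $\bY$ has law $W^n(\cdot|\bX)$ given $\bX$. The competitor $\bX'$ may depend on $\bY$ in any way. It can gain over $\bX$ only when an error occurs, so
\begin{equation}\label{eq:basic}
\bE\big[q(\bX',\bY)-q(\bX,\bY)\big]\le 2nP_e\max_{x,y}|q(x,y)| .
\end{equation}
It is therefore enough to find, in every code of high rate, a competitor whose expected gain is linear in $n$.

\section{Converse Theorems for Binary-Input Channels}\label{sc:main}

\begin{theorem}\label{th:sym}
There is an absolute constant $K$ such that every symmetric binary-input pair satisfies
\begin{equation}
C_{LM}\le C_q\le K\,C_{LM}\log^5\frac{2}{C_{LM}},
\end{equation}
where the right side is read as $0$ if $C_{LM}=0$.
\end{theorem}

The proof appears in Appendix \ref{ap:sym}. It first chooses a random pair of codewords, and then plants the channel noise in favor of the second one. Planting has been used for related covering problems, for example in \cite{MNSZ}. The difficulty here is that each planted symbol leaks information about the competitor, which limits the freedom to plant later symbols. The next lemma finds, in an arbitrary code, a pair whose correlation outweighs this leakage.

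For small $\kappa>0$, put
\begin{equation}\label{eq:par}
\ell=\log(1/\kappa),\qquad \gamma=\frac1{8\ell},\qquad \epsilon=144\kappa .
\end{equation}
Given a random pair $(\bX,\bX')$ in $\{\pm1\}^n$, let $\bO$ reveal each $X_i'$ independently with probability $\epsilon$ and erase it otherwise. Define
\begin{equation}
\mu_i=\bE X_i,\quad v_i=1-\mu_i^2,\quad c_i=\operatorname{Cov}(X_i,X_i'),\quad d_i=\Var\bE[X_i'|\bX,\bO],
\end{equation}
and let $\calB=\{i:|\mu_i|\ge5/6\}$. Note that $v_i\ge1/4$ for $i\notin\calB$.

\begin{lemma}\label{lm:core}
There is an absolute constant $K_0$ such that the following holds for all sufficiently small $\kappa$ and all sufficiently large $n$. If $\calC\subseteq\{\pm1\}^n$ has rate $R\ge K_0\kappa\ell^5$, then there is an exchangeable pair $(\bX,\bX')$ with values in $\calC$ for which
\begin{align}
\sum_iv_i&\ge\kappa n,\label{eq:a}\\
c_i&\ge\sqrt{R/(6\ell)}\;v_i^2\quad\text{for all }i,\label{eq:b}\\
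\sum_id_i&\le\Big(1-\frac\gamma{10}\Big)\sum_ic_i+\frac{\gamma}{1000}\sum_{i\in\calB}v_i+3\kappa^4n.\label{eq:c}
\end{align}
\end{lemma}

Lemma \ref{lm:core} is proved in Appendix \ref{ap:core}. Its starting point is the coupling induced by the pretty good measurement on a pure-state channel. Alrabiah and Guruswami \cite{AG} used that coupling to rederive the McEliece--Rodemich--Rumsey--Welch (MRRW) bound \cite{MRRW}. The new steps are to show that its correlation survives tilting, and to choose a tilt that gives (\ref{eq:c}). The use of tilts to control correlations is in the spirit of Eldan \cite{Eld}.

Without symmetry, a weaker bound holds.

\begin{theorem}\label{th:gen}
There is an absolute constant $K$ such that every binary-input pair satisfies $C_q\le K\,C_{LM}^{1/3}$.
\end{theorem}

The proof, in Appendix \ref{ap:gen}, uses the auxiliary receiver idea of \cite{SB20,SB22}, with an auxiliary channel that depends only on the number $C_{LM}$.

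\section{Discussion -- Binary-Input Channels}\label{sc:disc}

Three remarks place these bounds in context.

\begin{itemize}
\item For general binary-input pairs, Balakirsky's formula is not correct even up to a constant factor.

\begin{theorem}\label{th:sc}
Let $0<\Delta\le1/16$. Consider the channel from $\{0,1\}$ to $\{-1,0,1\}$ with $W(0|0)=1$ and $W(\pm1|1)=(1\pm\Delta)/2$, and let $q(x,y)=xy$. Then
\begin{equation}
C_{LM}\le16\Delta^2,\qquad C_q\ge\frac{\Delta^2}{900}\Big\lfloor\frac14\log_2\frac1\Delta\Big\rfloor .
\end{equation}
\end{theorem}

The proof, in Appendix \ref{ap:sc}, uses the superposition codes of \cite{SB13,SMG} with a growing number of layers.

\item The factor in Theorem \ref{th:sym} cannot be removed without progress on the rate-distance problem. Let $R^*(\delta)$ be the limit superior of the largest rate of a binary code with minimum distance at least $\delta n$. For $0<2\alpha<\delta<1/2$, consider the symmetric pair
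\begin{equation}\label{eq:imp}
Y=XN,\qquad q(x,y)=xy,\qquad x\in\{\pm1\},
\end{equation}
where $N=1-\delta/\alpha$ with probability $\alpha$ (an \emph{impulse}) and $N=1$ otherwise.

\begin{proposition}\label{pr:gv}
The pair (\ref{eq:imp}) satisfies $C_q\ge R^*(\delta')$ for every $\delta'>\delta$, and $\limsup_{\alpha\to0}C_{LM}\le\log2-h_2(\delta)$.
\end{proposition}
\begin{proof}
Random coding for the product channel \cite{CN,Survey} shows that, for any $\calC\subseteq\{\pm1\}^n$, any $s\ge0$ and $\bX$ uniform on $\calC$,
\[
nC_q\ge\log|\calC|-\bE\log\sum_{\bx'\in\calC}e^{s(q(\bx',\bY)-q(\bX,\bY))}.
\]
Let $\calC$ have distance at least $\delta'n$, and take $s=1/(\delta'-\delta)$. With probability tending to one there are $\alpha n+o(n)$ impulses. Every competitor then loses by at least $(\delta'-\delta)n$, so the sum is at most $2$. The logarithm of the sum is always $O(n)$, and the first claim follows.

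For the second claim, note that $Y$ determines $(X,N)$ and that
\begin{equation}\label{eq:impgain}
\bE q(X',Y)-\bE q(X,Y)=2\delta\Pr\{X'\ne X|\text{impulse}\}-2\Pr\{X'\ne X\}.
\end{equation}
Let $w=P(1)$. Since $I_{LM}(P)\le h_2(w)$, we may keep $w$ bounded away from $0$ and $1$. Let $X'$ flip the input at every impulse, and also at other times, so that each direction of flipping has total probability $\min\{\delta/2,w(1-w)\}$. This is feasible in (\ref{eq:LM}), and $I(X';Y)\to I(X';X)$ uniformly in $w$ as $\alpha\to0$. If $w(1-w)\le\delta/2$, then $I(X';X)=0$. Otherwise its derivative in $w$ is $\log\frac{(1-w)^2(w-\delta/2)}{w^2(1-w-\delta/2)}$, which has the sign of $1-2w$. Its maximum is therefore $\log2-h_2(\delta)$, attained at $w=1/2$.
\end{proof}

Thus the identity $C_q=C_{LM}$ for all symmetric pairs would imply that the binary Gilbert--Varshamov bound is tight. Replacing $\log^5(2/C_{LM})$ in Theorem \ref{th:sym} by $o(\log(1/C_{LM}))$ would give $R^*(\frac12-\eta)=o(\eta^2\log\frac1\eta)$, which improves the order of the MRRW bound. To the author's knowledge both statements are open.

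\item The same pairs separate Theorem \ref{th:sym} from the genie bound \cite[Theorem 1]{SB22}. That bound is $\max_P\min I(X;Z)$, with the minimum over a class of channels $P_{YZ|X}$. Every member of the class satisfies $\bE q(X',Y)\ge\bE q(X,Y)$ when $X'$ is drawn from $P_{X|Z}$. Take $\delta=\frac12-\eta$ and uniform $P$. By (\ref{eq:impgain}), this forces $\Pr\{X'\ne X\}\le\delta$, that is, $\bE(\bE[X|Z])^2\ge2\eta$. By Pinsker's inequality, the genie bound is then at least $\eta$. For small $\alpha$ we have $C_{LM}\le5\eta^2$, so Theorem \ref{th:sym} gives $C_q=O(\eta^2\log^5\frac1\eta)$.
\end{itemize}

\section{Larger Input Alphabets}\label{sc:ternary}

Theorem \ref{th:gen} is a uniform version of the positivity criterion of \cite{CN}. That criterion holds for all alphabets, but the uniform version does not.

\begin{proposition}
There is a sequence of pairs with three inputs and six outputs along which $C_{LM}\to0$ and $\inf C_q>0$.
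\end{proposition}
\begin{proof}
Let the input alphabet be $\mathbb Z_3$, and put $\omega(0)=0$, $\omega(\pm1)=\pm1$. Let $M\to\infty$ and $\alpha=M^{-2}$. The output is $Y=(X,S)$, where $S\sim\text{Bernoulli}(\alpha)$ is independent of $X$, and
\[
q(x',(x,s))=M\omega(x'-x)-1\{x'\ne x\}(1-0.6\,s/\alpha).
\]
Take a ternary Gilbert--Varshamov code of relative distance $0.61<2/3$, and transmit the words $(\bx,-\bx)$. The $\omega$ terms cancel, and decoding succeeds with probability tending to one. The rate is a positive constant.

For the LM rate, the constraint in (\ref{eq:LM}) reads
\[
M\,\bE\omega(X'-X)-\Pr\{X'\ne X\}+0.6\Pr\{X'\ne X|S=1\}\ge0 .
\]
If $\min P\ge0.01$, give $(X,X')$ the law $P(x)P(x')+\omega(x'-x)/M$, independently of $S$. This is feasible, and $I(X';Y)=O(M^{-2})$. If two letters have probability below $\alpha$, then $I_{LM}(P)\le H(P)=o(1)$.

In the remaining case, when $S=1$ let $X'$ be one of the two most probable letters, different from $X$. When $S=0$, draw $X'$ independently of $X$, from the law that makes $X'\sim P$. The law of $(X,X')$ is within $O(\alpha)$ of $P\times P$, under which $\bE\omega=0$ and $\Pr\{X'\ne X\}<0.51$. The constraint therefore holds for large $M$, and $I(X';Y)\le h_2(\alpha)+\alpha\log3$.
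\end{proof}

\section{Conclusion}\label{sc:conc}

Random coding was shown to attain the mismatch capacity of every symmetric binary-input pair within a polylogarithmic factor. For general binary-input pairs with LM rate at most $\kappa$, the largest possible capacity was shown to lie between constant multiples of $\kappa\log(1/\kappa)$ and $\kappa^{1/3}$. Whether Theorem \ref{th:sym} extends to asymmetric pairs is left open, as is the exact value of the capacity.

\appendix

\subsection{Proof of Theorem \ref{th:sym}}\label{ap:sym}

Write the inputs as $\pm1$. Since $C_q\le\log2$, it suffices to show that $C_q\le K_0\kappa\ell^5+600\kappa$ whenever $\kappa>0$ is sufficiently small and $C_{LM}\le\kappa$. Suppose that codes of a larger rate have error probability $P_e\to0$.

By symmetry, $\Lambda=q(X,Y)-q(-X,Y)$ is independent of $X$. Moreover,
\begin{equation}\label{eq:gain}
q(\bx',\bY)-q(\bx,\bY)=-\tfrac12\sum_i(1-x_ix_i')\Lambda_i
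\end{equation}
when $\bx$ is sent. The error event thus depends only on the i.i.d.\ variables $\Lambda_i$.

\emph{Step 1: Reduction.} Let $X'$ attain (\ref{eq:LM}) for uniform $P$, and put $u(\Lambda)=\bE[XX'|\Lambda]$. The constraint in (\ref{eq:LM}), together with the inequalities of Jensen and Pinsker, gives
\[
\bE[(1-u)\Lambda]\le0,\qquad \bE u^2\le\bE(\bE[X'|Y])^2\le2\kappa .
\]
Replace $u$ by $\min\{u,0\}$ where $\Lambda<0$. This preserves both inequalities.

The set $S=\{i:u(\Lambda_i)>0.1\}$ has expected size at most $200\kappa n$. Fix a value of $S$ with $|S|\le600\kappa n$ and conditional average error probability at most $3P_e$. At least half of the codewords have conditional error probability at most $6P_e$. Among these, keep the ones with the most common restriction to $S$, and delete the coordinates in $S$.

The resulting code has rate at least $K_0\kappa\ell^5$. Its maximal error probability vanishes when the law of $\Lambda$ is conditioned on $\{u\le0.1\}$. From now on we use this code and this law, and write $n$ for the new length. Since $\Lambda\ge0$ on the discarded event, we have
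\[
-1\le u\le0.1,\qquad\bE u^2\le4\kappa,\qquad\bE[(1-u)\Lambda]\le0 .
\]
The mean $\Delta=\bE\Lambda$ is positive. Otherwise two codewords whose distance tends to infinity would be confused with probability at least $\frac12-o(1)$. Put $\xi=(u-\bE u)/(1+|\bE u|)$. Since $|\bE u|\le2\sqrt\kappa$,
\begin{equation}\label{eq:xi}
\bE\xi=0,\qquad-1\le\xi\le\tfrac15,\qquad\bE\xi^2\le4\kappa,\qquad\bE[\xi\Lambda]\ge(1-4\sqrt\kappa)\Delta .
\end{equation}

\emph{Step 2: Planting the noise.} Take $(\bX,\bX')$ from Lemma \ref{lm:core}. Put $\sigma_i=X_iX_i'$ and $r(a)=\min\{1+a,5(1-a)\}$. Generate $\Lambda_1,\dots,\Lambda_n$ successively according to
\[
\Pr\{\Lambda_i=z|\bX,\bX',\Lambda^{i-1}\}=P_\Lambda(z)\Big(1+\frac{\sigma_i\,r(a_i)}{1+\sigma_ia_i}\,\xi(z)\Big),\qquad a_i=\bE[\sigma_i|\bX,\Lambda^{i-1}].
\]
The coefficient of $\xi$ lies in $[0,1]$ if $\sigma_i=1$, and in $[-5,0]$ if $\sigma_i=-1$. By (\ref{eq:xi}), this is a probability distribution. Averaging over $\sigma_i$ with weights $(1\pm a_i)/2$ gives $P_\Lambda$. Hence the $\Lambda_i$ are i.i.d.\ and independent of $\bX$, so (\ref{eq:basic}) applies.

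Also, $\bE[\sigma_i\Lambda_i|\bX,\Lambda^{i-1}]=a_i\Delta+r(a_i)\bE[\xi\Lambda]$, and $\bE r(a_i)\le5\bE(1-a_i)=5(v_i-c_i)\le5v_i$. With $g(a)=r(a)-(1-a)=\min\{2a,4(1-a)\}$, equation (\ref{eq:gain}) yields
\begin{equation}\label{eq:total}
\bE[q(\bX',\bY)-q(\bX,\bY)]\ge\frac\Delta2\sum_i\big(\bE g(a_i)-20\sqrt\kappa\,v_i\big).
\end{equation}

\emph{Step 3: Comparison with erasures.} Write $a_i=X_ib_i$, where $b_i=\bE[X_i'|\bX,\Lambda^{i-1}]$. We show that $\Var b_i\le d_i$ by the replacement argument of information percolation \cite{PW,AB}.

Fix $k$ and condition on $(\bX,\Lambda^{k-1},O_{k+1}^n)$. Then $\Lambda_k$ is the output of a channel with input $X_k'$ and rows $V_\pm$. Let $\pi$ be the conditional probability that $X_k'=1$. The variance of $\bE[X_i'|\Lambda_k]$ equals that of $\bE[X_i'|X_k']$ multiplied by
\[
\pi(1-\pi)\sum_z\frac{(V_+(z)-V_-(z))^2}{\pi V_+(z)+(1-\pi)V_-(z)}\le\sum_z\big(\sqrt{V_+(z)}-\sqrt{V_-(z)}\big)^2\le36\,\bE\xi^2\le\epsilon .
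\]
The first inequality is Cauchy--Schwarz, and the second uses $|\sqrt{1+y}-1|\le|y|$. With $O_k$ in place of $\Lambda_k$, the factor is exactly $\epsilon$. Replacing $\Lambda_k$ by $O_k$ for $k=n,\dots,1$ gives $\Var b_i\le\Var\bE[X_i'|\bX,\Lambda^n]\le d_i$.

\emph{Step 4: The gain is positive.} We have $g(a)\ge2(a-a^2)$, $\bE a_i=\mu_i^2+c_i$ and $\bE a_i^2\le\mu_i^2+d_i$. Hence, for every $i$,
\begin{equation}\label{eq:g1}
\bE g(a_i)\ge2(c_i-d_i).
\end{equation}
Now let $i\in\calB$, and assume without loss of generality that $\mu_i\ge5/6$. On $\{X_i=1\}$,
\[
g(a_i)=4(1-b_i)-6(\tfrac23-b_i)^+\ge4(1-b_i)-9(b_i-\mu_i)^2 ,
\]
and $\bE[(1-b_i)1\{X_i=1\}]=(v_i-c_i)/2$ by exchangeability. The event $\{X_i=-1\}$ contributes at least $-(1-\mu_i)\ge-v_i$, because $g\ge-2$. Therefore
\begin{equation}\label{eq:g2}
\bE g(a_i)\ge v_i-2c_i-9d_i,\qquad i\in\calB .
\end{equation}
For $i\in\calB$, average (\ref{eq:g1}) and (\ref{eq:g2}) with weights $1-\beta$ and $\beta=\gamma/100$. Since $c_i,d_i\ge0$, (\ref{eq:c}) and then (\ref{eq:b}) give
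\begin{align*}
\sum_i\bE g(a_i)&\ge(2-4\beta)\sum_ic_i-(2+7\beta)\sum_id_i+\beta\sum_{i\in\calB}v_i\\
&\ge0.09\gamma\sum_ic_i+0.007\gamma\sum_{i\in\calB}v_i-9\kappa^4n\\
&\ge0.007\gamma\sqrt{R/(6\ell)}\sum_iv_i-9\kappa^4n .
\end{align*}
The coefficient of $\sum_iv_i$ is at least a constant times $\ell\sqrt\kappa$, so it exceeds $21\sqrt\kappa$ for small $\kappa$. By (\ref{eq:a}), the right side of (\ref{eq:total}) is then at least $\frac\Delta2(\kappa^{3/2}-9\kappa^4)n$. This contradicts (\ref{eq:basic}).\qed

\subsection{Proof of Lemma \ref{lm:core}}\label{ap:core}

Two auxiliary lemmas are needed.

\begin{lemma}\label{lm:rep}
Let $U$ and $U'$ take finitely many values and be conditionally i.i.d.\ given $V$. For any density $Q$ that is positive on the range of $V$,
\[
I(U;U')\le\bE\log k(U,U'),\qquad k(u,u')=\int\frac{P(v|u)P(v|u')}{Q(v)}\,dv .
\]
\end{lemma}
\begin{proof}
The expected divergence of $P(v|U,U')$ from the density $P(v|U)P(v|U')/(Q(v)k(U,U'))$ equals $\bE\log k(U,U')-I(U;U')-D(P_V\|Q)$, and it is nonnegative.
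\end{proof}

For $t>0$ put $\phi_z(u)=\exp(\sqrt t\langle z,u\rangle-t|u|^2/2)$. If $\mathcal N$ is the standard Gaussian density on $\mathbb R^n$, then
\begin{equation}\label{eq:gauss}
\int\mathcal N(z)\phi_z(u)\phi_z(u')\,dz=e^{t\langle u,u'\rangle}.
\end{equation}

\begin{lemma}\label{lm:grow}
Let $\nu$ be a finitely supported law on $\mathbb R^n$ with $\log\bE_\nu e^{\langle b,U\rangle}\le|b|^2/\lambda$ for all $b$. Put $\Gamma_0(t)=\log\bE_{\nu\times\nu}e^{t\langle U,U'\rangle}$. Then $\Gamma_0(16t)\ge24\,\Gamma_0(t)$ for $0<t\le\lambda/32$.
\end{lemma}
\begin{proof}
The hypothesis forces $\nu$ to have mean zero. By Jensen's inequality, $\Gamma=\Gamma_0(t)\ge0$ and $\zeta(u)=\bE_\nu e^{t\langle u,U\rangle}\ge1$. Give $(U,Z,U')$ the law
\[
Q(u,z,u')=e^{-\Gamma}\nu(u)\nu(u')\mathcal N(z)\phi_z(u)\phi_z(u').
\]
Then $U$ and $U'$ are i.i.d.\ given $Z$. Put $m(Z)=\bE[U|Z]$ and $s_1=\bE\langle U,U'\rangle=\bE|m(Z)|^2$. By (\ref{eq:gauss}), $D(Q_{UU'}\|\nu\times\nu)=ts_1-\Gamma$. Hence both $\Gamma$ and this divergence are at most $ts_1$. By (\ref{eq:DV}), any law $\nu'$ satisfies $|\bE_{\nu'}U|^2\le4D(\nu'\|\nu)/\lambda$. Applying this to $Q_{U'|U}$ gives
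\[
\bE\big|\bE[m(Z)|U]\big|^2=\bE\big|\bE[U'|U]\big|^2\le4ts_1/\lambda\le s_1/8 .
\]

Now draw $Z_1,Z_2$ independently from $Q(\cdot|U)$, and let $\tilde U$ be a conditionally independent copy of $U$ given $(Z_1,Z_2)$. With $\bar m=m(Z_1)+m(Z_2)$,
\[
s_2:=\bE\langle U,\tilde U\rangle=\bE\big|\bE[U|Z_1,Z_2]\big|^2\ge2\bE\langle U,\bar m\rangle-\bE|\bar m|^2\ge4s_1-2s_1-\tfrac14s_1 .
\]
Direct substitution gives
\[
\int\frac{Q(z|u)Q(z|u')}{Q(z)}\,dz=\frac{e^{\Gamma+t\langle u,u'\rangle}}{\zeta(u)\zeta(u')},\qquad D(Q_U\|\nu)=\bE\log\zeta(U)-\Gamma .
\]
Lemma \ref{lm:rep}, with reference density $Q(z_1)Q(z_2)$, gives $I(U;\tilde U)\le2\Gamma+2ts_2-4\bE\log\zeta(U)$. Adding $2D(Q_U\|\nu)$ shows that $D(P_{U\tilde U}\|\nu\times\nu)\le2ts_2$. By (\ref{eq:DV}), $\Gamma_0(16t)\ge14ts_2\ge24ts_1\ge24\Gamma$.
\end{proof}

We turn to Lemma \ref{lm:core}. Let $N=|\calC|=e^{nR}$, and put
\[
\theta=\frac R{6\ell},\qquad\lambda=\frac R{16\ell},\qquad p=\frac2{1+\gamma},\qquad J=\lceil360\ell^2\rceil,\qquad T=\frac\lambda{2J},\qquad t=\frac T{16}.
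\]

\emph{Step 1: The kernel.} Let $G(\bx,\bx')=\prod_i\frac{1+\theta x_ix_i'}{1+\theta}$ for $\bx,\bx'\in\calC$. This is the Gram matrix of the unit vectors $\psi_{\bx}=\bigotimes_i(1,\sqrt\theta x_i)/\sqrt{1+\theta}$. Let $A=G^{1/2}$, so that $\sum_{\bx'}A(\bx,\bx')^2=1$.

Fix $i$, and let $S$ be the diagonal matrix with entries $x_i$. Then $G=G_0+\theta SG_0S$ for some $G_0\succeq0$. Hence $SGS\succeq\theta G$, and taking square roots gives $SAS\succeq\sqrt\theta A$. In other words,
\begin{equation}\label{eq:psd}
A(\bx,\bx')\,(x_ix_i'-\sqrt\theta)\quad\text{is p.s.d.}
\end{equation}

The matrix $G/N$ has the same nonzero eigenvalues as $\frac1N\sum_{\bx}\psi_{\bx}\psi_{\bx}^{\mathsf T}$, whose diagonal is $\bigotimes_i(1,\theta)/(1+\theta)$. The function $y^{1-1/\ell}$ is concave, and $\theta^{-1/\ell}\le e$ because $\theta\ge\kappa$. Therefore
\[
\tfrac1N\Tr G^{1-1/\ell}\le N^{-1/\ell}(1+e\theta)^n\le e^{-nR/(2\ell)} .
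\]
By the power mean inequality, $\frac1N\Tr A\le e^{-nR/(4\ell)}$. The set $\calC_0=\{\bx:A(\bx,\bx)\le4e^{-nR/(4\ell)}\}$ thus has at least $3N/4$ elements, and
\begin{equation}\label{eq:C0}
\sum_{\bx,\bx'\in\calC_0}A(\bx,\bx')^2\ge\frac N2,\qquad A(\bx,\bx')^2\le16e^{-nR/(2\ell)}\quad\text{for }\bx,\bx'\in\calC_0 .
\end{equation}

\emph{Step 2: An extremal tilt.} For $0\le\tau\le\lambda/2$ and $\mu\in\mathbb R^n$, let
\begin{align*}
\Phi_{\tau,\mu}(\bx,\bx')&=\tau\langle\bx-\mu,\bx'-\mu\rangle+\lambda\big(\langle\bx+\bx',\mu\rangle-|\mu|^2\big)\\
&=\tau\langle\bx,\bx'\rangle+(\lambda-\tau)\big(\langle\bx+\bx',\mu\rangle-|\mu|^2\big),
\end{align*}
and define
\[
F(\tau)=\max_{f,\mu}\ \log\sum_{\bx,\bx'\in\calC_0}f(\bx)f(\bx')A(\bx,\bx')^2e^{\Phi_{\tau,\mu}(\bx,\bx')},
\]
where $f\ge0$ and $\sum_{\bx}f(\bx)^p=1$. The maximum is attained, since the objective tends to $-\infty$ as $|\mu|\to\infty$. At a maximizer, normalize the summands to a law $P_\tau$ for $(\bX,\bX')$.

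This law is symmetric and p.s.d. Centering a function $\varphi$ therefore gives
\begin{equation}\label{eq:pos}
\bE[\varphi(\bX)\varphi(\bX')]\ge(\bE\varphi(\bX))^2 .
\end{equation}
Replacing $\mu$ by $\mu+b/(\lambda-\tau)$ cannot increase the objective, so $\log\bE e^{\langle b,\bX+\bX'-2\mu\rangle}\le2|b|^2/\lambda$. By (\ref{eq:pos}),
\begin{equation}\label{eq:subg}
\log\bE e^{\langle b,\bX-\mu\rangle}\le|b|^2/\lambda\quad\text{for all }b .
\end{equation}
In particular $\bE\bX=\mu$, in agreement with the notation of the lemma.

Replacing $f$ by a normalized $f\varphi$ shows that $\bE[\varphi(\bX)\varphi(\bX')]\le(\sum f^p\varphi^p)^{2/p}$ for $\varphi\ge0$. Equality holds at $\varphi\equiv1$, and differentiating there shows that $f^p$ is the law of $\bX$. With norms taken under this law,
\begin{equation}\label{eq:hyp}
\bE[\varphi(\bX)\varphi(\bX')]\le\|\varphi\|_p^2\quad\text{for all }\varphi\ge0 .
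\end{equation}

\emph{Step 3: Every $P_\tau$ satisfies (\ref{eq:a}) and (\ref{eq:b}).} Constant $f$ and $\mu=0$ give $e^{F(\tau)}\ge\frac12N^{-\gamma}e^{-\lambda n}$, by (\ref{eq:C0}). Also $f\le1$ and $\Phi_{\tau,\mu}\le\lambda n$. Hence every atom of $P_\tau$ is at most $32e^{-nR/(4\ell)}$, and
\[
2\sum_iH(X_i)\ge H(\bX,\bX')\ge\frac{nR}{4\ell}-\log32 .
\]
For any $y>0$ we have $h_2(w)\le w\log(e/w)\le w\log(1/y)+y$. Taking $y=\kappa^4$ and $w=(1-|\mu_i|)/2\le v_i/2$ gives
\begin{equation}\label{eq:ent}
H(X_i)\le2\ell v_i+\kappa^4 .
\end{equation}
The last two displays imply (\ref{eq:a}).

By (\ref{eq:psd}), the kernel $P_\tau(\bx,\bx')(x_ix_i'-\sqrt\theta)$ is an entrywise product of p.s.d.\ kernels. Test it against $\varphi(\bx)=1-\mu_ix_i$, for which $x_i\varphi(\bx)=x_i-\mu_i$ and $\bE\varphi(\bX)=v_i$. By (\ref{eq:pos}), $c_i\ge\sqrt\theta\,\bE[\varphi(\bX)\varphi(\bX')]\ge\sqrt\theta\,v_i^2$. This is (\ref{eq:b}).

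\emph{Step 4: The choice of $\tau$.} Let $C(\tau)\in[0,n]$ be the value of $\sum_ic_i$ under $P_\tau$. Keeping $f$ and $\mu$ fixed gives, for $s$ of either sign,
\begin{equation}\label{eq:F}
F(\tau+s)-F(\tau)\ge\log\bE_{P_\tau}e^{s\langle\bX-\mu,\bX'-\mu\rangle}\ge sC(\tau).
\end{equation}
The numbers $C(jT)+\kappa^4n$, $j=0,\dots,J$, lie in $[\kappa^4n,2n]$. Some consecutive ratio is therefore at most $e^{5\ell/J}\le1+\gamma/8$. Fix $\tau=jT$ at the left end of such a step, and work under $P_\tau$ from now on.

Put $C=C(\tau)$ and $\Gamma_1(s)=\log\bE e^{s\langle\bX-\mu,\bX'-\mu\rangle}$. Apply (\ref{eq:F}) at $\tau$ with $s=T$, and at $\tau+T$ with $s=-T$. This gives
\begin{equation}\label{eq:G1}
\Gamma_1(T)\le F(\tau+T)-F(\tau)\le T\,C(\tau+T)\le T(1+\gamma/8)(C+\kappa^4n).
\end{equation}

\emph{Step 5: The overlap of two competitors.} Let $\mathsf M\varphi(\bx)=\bE[\varphi(\bX')|\bX=\bx]$, and write $[\varphi,\varphi']=\bE[\varphi(\bX)\varphi'(\bX')]$. For $\varphi\ge0$, the Cauchy--Schwarz inequality for this p.s.d.\ form, (\ref{eq:hyp}), and H\"older's inequality give
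\[
\|\mathsf M\varphi\|_2^2=[\varphi,\mathsf M\varphi]\le[\varphi,\varphi]^{1/2}\|\mathsf M\varphi\|_p\le[\varphi,\varphi]^{1/2}\|\varphi\|_1^\gamma\|\mathsf M\varphi\|_2^{1-\gamma}.
\]
Hence
\begin{equation}\label{eq:M}
\|\mathsf M\varphi\|_2^2\le[\varphi,\varphi]^{1/(1+\gamma)}\big(\|\varphi\|_1^2\big)^{\gamma/(1+\gamma)} .
\end{equation}
Let $\Gamma_2(t)=\log\bE e^{t\langle\bX'-\mu,\bX''-\mu\rangle}$, where $\bX'$ and $\bX''$ are i.i.d.\ given $\bX$. Let $\Gamma_0$ be as in Lemma \ref{lm:grow} for the law of $\bX-\mu$. Apply (\ref{eq:M}) to $\varphi=\phi_z(\cdot-\mu)$ and integrate over $z$. By (\ref{eq:gauss}) and H\"older's inequality,
\[
(1+\gamma)\Gamma_2(t)\le\Gamma_1(t)+\gamma\Gamma_0(t).
\]
Integrating (\ref{eq:pos}) in the same way, with $T$ in place of $t$, gives $\Gamma_0(T)\le\Gamma_1(T)$. Thus $\Gamma_0(t)\le\Gamma_1(T)/24$, by (\ref{eq:subg}) and Lemma \ref{lm:grow}. By convexity, $\Gamma_1(t)\le\Gamma_1(T)/16$. Since $(1+2\gamma/3)/(1+\gamma)\le1-\gamma/4$, (\ref{eq:G1}) yields
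\begin{equation}\label{eq:G2}
\Gamma_2(t)\le t(1-\gamma/8)(C+\kappa^4n).
\end{equation}

\emph{Step 6: Proof of (\ref{eq:c}).} Now let $\bX''$ instead be a conditionally independent copy of $\bX'$ given $(\bX,\bO)$. Then $d_i=\bE[(X_i'-\mu_i)(X_i''-\mu_i)]$. The divergence of this triple from the one in Step 5 is $I(\bX';\bX''|\bX)$. By (\ref{eq:DV}),
\[
t\sum_id_i\le\Gamma_2(t)+I(\bX';\bX''|\bX).
\]
Split $\bO$ into $\bO_{\calB}$ and $\bO_{\calB^c}$. By the chain rule,
\[
I(\bX';\bX''|\bX)\le\epsilon\sum_{i\in\calB}H(X_i)+I(\bX';\bX''|\bX,\bO_{\calB}).
\]
Apply Lemma \ref{lm:rep} conditionally on $(\bX,\bO_{\calB})$, with $V=\bO_{\calB^c}$. Take as reference the product of the unconditional laws of the $O_i$, $i\notin\calB$. Then
\[
k(\bx',\bx'')=\prod_{i\notin\calB}\Big(1+\epsilon\,\frac{(x_i'-\mu_i)(x_i''-\mu_i)}{v_i}\Big),
\]
so the last mutual information is at most $4\epsilon\sum_id_i$. Together with (\ref{eq:ent}) and (\ref{eq:G2}), this gives
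\[
\Big(1-\frac{4\epsilon}t\Big)\sum_id_i\le\Big(1-\frac\gamma8\Big)C+\frac{2\epsilon\ell}t\sum_{i\in\calB}v_i+\Big(1+\frac\epsilon t\Big)\kappa^4n .
\]
Finally, $\epsilon/t=O(\kappa\ell^3/R)=O(1/(K_0\ell^2))$. For large $K_0$ this is at most $10^{-4}\gamma/\ell$, and (\ref{eq:c}) follows.\qed

\subsection{Proof of Theorem \ref{th:gen}}\label{ap:gen}

Let $\rho>0$ satisfy $C_{LM}\le\rho^3$, and put $a=64\rho$. Since $C_q\le\log2$, it suffices to prove that $C_q\le6a\log2$ when $a\le1/50$.

Given the input $x\in\{0,1\}$, write the gain from a flip as $q(1-x,Y)-q(x,Y)=g_x(U)$. Here $g_x$ is a nonincreasing step function, and $U$ is uniform on $(0,1)$ and is obtained from $(x,Y)$ using independent randomness.

\emph{Step 1: The auxiliary channel.} Define an output $Z$ from $(x,U)$ by the second column of the following table.
\[
\begin{array}{c|c|c}
U&Z&B(U)\\\hline
(0,a]&(1-x,\ 2\sqrt{a/U})&2\sqrt{a/U}\\
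(a,1-5a]&\text{erasure}&1\\
(1-5a,1-a)&(x,\ 8a/(1-a-U))&(1-a-U)/(8a)\\
{[1-a,1)}&(x,\ \infty)&0
\end{array}
\]
For $b>2$, the output $(x',b)$ has density $8a/b^2$ if $x'=x$, and $8a/b^3$ otherwise. The third column is thus the likelihood ratio of $Z$ in favor of the letter that was not sent.

Let $\bX$ be uniform on a constant-composition code of rate at least $R>6a\log2$, with vanishing maximal error probability. Draw $\bX'$ from the posterior law of $\bX$ given $\bZ$. Since $H(\bX|\bX')\ge H(\bX|\bZ)\ge n(R-6a\log2)$, the expected Hamming distance between $\bX$ and $\bX'$ is linear in $n$.

Fix $i$, condition on all $Z_j$ with $j\ne i$, and let $\nu$ be the conditional law of $X_i$. If $\nu$ is degenerate, there is no flip at $i$. Otherwise, given $X_i=x$ and $U_i=u$, a flip has probability $\nu'\beta(u)$, where
\[
\nu'=\nu(1-x),\qquad\beta(u)=\frac{B(u)}{1-\nu'+\nu'B(u)} .
\]
By exchangeability, the two directions of flipping have the same probability $\pi$. The expected gain at $i$ is therefore $\pi\sum_x\int g_x\,d\tilde\Psi_x$, where $\tilde\Psi_x$ is the distribution function with density proportional to $\beta$. The mean of $B$ on $(0,1-a)$ is $1$, and $\beta$ is concave in $B$. Hence
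\begin{equation}\label{eq:norm}
1-5a\le\int_0^1\beta\le1-a .
\end{equation}

\emph{Step 2: The LM minimizer.} Let $X'$ attain (\ref{eq:LM}) for $P=(\nu+\rho)/(1+2\rho)$. Fix $x$, put $p=P(1-x)$ and $\bar p=1-p$, and write $\Pr\{X'\ne x|X=x,U=u\}=p\varphi(u)$. By data processing, $\bar p\int d_2(p\varphi\|p)\le\rho^3$.

We use the Hellinger bound $d_2(s\|p)\ge(\sqrt s-\sqrt p)^2+(\sqrt{1-s}-\sqrt{\bar p})^2$. Since $p\bar p\ge\rho/2$, its first term gives $\int(\sqrt\varphi-1)^2\le2\rho^2$, and so
\begin{equation}\label{eq:L1}
\int_0^1|\varphi-1|\le3\rho .
\end{equation}
Let $s(u)=\frac pu\int_0^u\varphi$. By convexity, $\bar p\,u\,d_2(s(u)\|p)\le\rho^3$. The second term of the Hellinger bound then gives
\begin{equation}\label{eq:up}
s(u)\le p+2\sqrt{\rho^3/u}.
\end{equation}
Let $\Psi_x$ be the distribution function with density proportional to $\varphi$. The two directions of flipping again have equal positive probability. The constraint in (\ref{eq:LM}) thus reads
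\begin{equation}\label{eq:LMg}
\sum_x\int g_x\,d\Psi_x\ge0 .
\end{equation}

\emph{Step 3: Stochastic domination.} We claim that
\begin{equation}\label{eq:dom}
\int_0^u\varphi\le(1+2\rho)\int_0^u\beta\qquad\text{for }u\le1-5a .
\end{equation}
First let $u\le a$. Write $B=B(u)\ge2$ and $s=s(u)$, which we may assume is positive. By (\ref{eq:up}), $s\le p+B\rho/8\le\frac34pB$. If $1-s\ge\frac34\bar p$, this gives $\bar p/B\le p(1-s)/s$. If not, then $\bar p/4<s-p\le B\rho/8$, so $\bar p/B\le\rho/2$. In both cases $p+\bar p/B\le p/s+\rho/2$, and
\[
\frac1{\beta(u)}=\nu'+\frac{1-\nu'}B\le(1+2\rho)\Big(p+\frac{\bar p}B\Big)-\rho\le(1+2\rho)\frac ps .
\]
Since $\beta$ is nonincreasing, (\ref{eq:dom}) follows.

Next let $a<u\le1-5a$, so that $\beta\ge1$ on $(0,u]$. If $p\ge\frac12$, then (\ref{eq:up}) gives $s(u)/p\le1+\rho/2$. If $p<\frac12$, then $\beta\ge\frac43$ on $(0,a]$, and (\ref{eq:L1}) gives $\int_0^u\varphi\le u+3\rho\le u+a/3\le\int_0^u\beta$. This proves (\ref{eq:dom}).

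By (\ref{eq:norm}), (\ref{eq:L1}) and (\ref{eq:dom}), $\Psi_x(u)\le(1-\rho)\tilde\Psi_x(u)$ for $u\le1-5a$, and there $\tilde\Psi_x(u)\ge u$. For $y=1-u\in[a,5a]$,
\[
1-\tilde\Psi_x(u)\le\frac{y-a}{1-5a}\le0.9y,\qquad1-\Psi_x(u)\ge\frac{y-3\rho}{1+3\rho}\ge0.95y .
\]
For $u\ge1-a$ we have $\tilde\Psi_x(u)=1$. Thus $\tilde\Psi_x\ge\Psi_x$ everywhere, and $\tilde\Psi_x(u)-\Psi_x(u)\ge\rho u$ for $u\le1-a$, whatever the value of $\nu$.

\emph{Step 4: Conclusion.} Suppose that some $g_x$ has a jump of size $\delta>0$ at a point $u_0\in(0,1-a)$. Integration by parts and (\ref{eq:LMg}) show that the expected gain at $i$ is at least $\pi\delta\rho u_0$. The total expected gain is then linear in $n$, which contradicts (\ref{eq:basic}).

Otherwise each $g_x$ equals its maximum on $(0,1-a)$, which is the only range in which flips occur. By (\ref{eq:LMg}), the two maxima have a nonnegative sum. Since the code has constant composition, $q(\bX',\bY)\ge q(\bX,\bY)$ almost surely. An error then occurs whenever $\bX'\ne\bX$, and this has probability bounded away from zero.\qed

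\subsection{Proof of Theorem \ref{th:sc}}\label{ap:sc}

\emph{The LM rate.} Let $w=P(1)\in(0,1)$ and $\pi_+=w(1+\Delta)/2$. Define
\[
\Pr\{X'=1|Y=y\}=w+4(1-w)\Delta\,(1\{y=1\}-\pi_+).
\]
Then $X'\sim P$, and $\bE[X'Y]=w^2\Delta+4(1-w)\Delta\pi_+(1-w\Delta)\ge w\Delta=\bE[XY]$. Bounding the divergence by the $\chi^2$-divergence gives
\[
I(X';Y)\le\frac{16(1-w)^2\Delta^2\pi_+}{w(1-w)}\le16\Delta^2 .
\]

\emph{Codebook generation.} Put $L=\lfloor\frac14\log_2\frac1\Delta\rfloor$, $r=\Delta^2/900$ and $w_k=4^{-k}$, so that $w_L\ge\sqrt\Delta$. A message is a tuple $(m_1,\dots,m_L)$ in which each entry takes $\lfloor e^{nr}\rfloor$ values. For every prefix $(m_1,\dots,m_k)$, draw an independent set that contains each coordinate independently with probability $w_k$. The codeword is the indicator of the union of the $L$ sets of its prefixes.

\emph{Error analysis.} Let $S_k$ and $S_k'$ be the unions of the first $k$ sets of the transmitted message and of a competitor. Suppose that the two messages first differ in layer $j$, so that $S_{j-1}'=S_{j-1}$. The transmitted word leads by
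\begin{equation}\label{eq:lead}
\sum_{i\in S_L\setminus S_{j-1}}Y_i-\sum_{k=j}^L\ \sum_{i\in S_k'\setminus S_{k-1}'}Y_i .
\end{equation}
Put $\pi=\Pr\{i\in S_L\setminus S_{j-1}\}\ge\frac23w_j$. With probability tending to one, the first sum is at least $0.9\pi\Delta n$.

The $k$th inner sum consists of the $n$ i.i.d.\ terms $Y_i1\{i\in S_k'\setminus S_{k-1}'\}$. They are bounded by $1$, have second moment at most $\pi w_k$, and have mean in $[0,\Delta\pi w_k]$. This sum depends only on the first $k$ entries of the competitor, for which there are at most $e^{n\rho_k}$ choices, where $\rho_k=(k-j+1)r$. By Bernstein's inequality, it exceeds
\[
n\big(\Delta\pi w_k+2\sqrt{\pi w_k\rho_k}+\rho_k\big)
\]
with probability at most $e^{-2n\rho_k}$. Hence, with probability tending to one, no competitor exceeds this level for any $j$ and $k$.

Since $w_k\le\frac32\pi4^{-(k-j)}$ and $L^2\le4^L\le\Delta^{-1/2}$, these levels sum over $k$ to at most
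\[
n\big(\pi\Delta/3+10\pi\sqrt r+L^2r\big)\le0.8\pi\Delta n .
\]
Thus (\ref{eq:lead}) is positive for every competitor, and the rate $Lr$ is achievable.\qed

\begin{thebibliography}{99}
\bibitem{Hui} J.~Y.~N. Hui, ``Fundamental issues of multiple accessing,'' Ph.D. dissertation, MIT, 1983.
\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: A new key to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.
\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, 1995.
\bibitem{Lap} A.~Lapidoth, ``Mismatched decoding and the multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, 1996.
\bibitem{SB13} A.~Somekh-Baruch, ``On achievable rates for channels with mismatched decoding,'' arXiv:1305.0547.
\bibitem{SMG} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas, ``Multiuser random coding techniques for mismatched decoding,'' arXiv:1311.6635.
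\bibitem{Bal} V.~B. Balakirsky, ``A converse coding theorem for mismatched decoding at the output of binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, 1995.
\bibitem{SSMG} J.~Scarlett, A.~Somekh-Baruch, A.~Martinez, and A.~Guill\'en i F\`abregas, ``A counter-example to the mismatched decoding converse for binary-input discrete memoryless channels,'' arXiv:1508.02374.
\bibitem{Sca} J.~Scarlett, ``Diagnosing the refuted mismatched decoding converse for binary-input channels,'' arXiv:2609.28109.
\bibitem{KG} E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' arXiv:2004.01785.
\bibitem{SB20} A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' arXiv:2007.14322.
\bibitem{SB22} A.~Somekh-Baruch, ``Upper bounds on the mismatched reliability function and capacity using a genie receiver,'' arXiv:2203.08524.
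\bibitem{SB18} A.~Somekh-Baruch, ``Converse theorems for the DMC with mismatched decoding,'' arXiv:1805.10695.
\bibitem{Survey} J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' arXiv:2003.11694.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun, and I.~Zadik, ``A second moment proof of the spread lemma,'' preprint, 2022.
\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via classical--quantum channels,'' arXiv:2608.09347.
\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch, ``New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, no.~2, 1977.
\bibitem{Eld} R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Related Fields}, vol.~176, 2020.
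\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Application of the information-percolation method to reconstruction problems on graphs,'' \emph{Math. Stat. Learn.}, vol.~2, 2020.
\bibitem{AB} E.~Abbe and E.~Boix-Adser\`a, ``An information-percolation bound for spin synchronization on general graphs,'' \emph{Ann. Appl. Probab.}, vol.~30, no.~3, 2020.
\end{thebibliography}

\end{document}
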